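\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ds}{\,\mathrm d^*\!}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfN}{\mathsf N}
\newcommand{\sfU}{\mathsf U}
\newcommand{\sfG}{\mathsf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

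\begin{document}
\title[Gradient integrability under optimal assumptions]
{Gradient integrability for $(s,p)$-Poisson type equations under optimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Calder\'on--Zygmund gradient estimate holds for fractional
$p$-Laplace type equations. If $p>1$ and $\sigma=sp-p+1\ge0$, a right-hand side in
$L^r_{\loc}$ yields a gradient in $L^q_{\loc}$ with $q=\frac{rn(p-1)}{n-r\sigma}$ for all
$1<r<n/\sigma$, and a weak type estimate holds for $r=1$. The critical order $\sigma=0$ is
included. The coefficient has to be square-Dini continuous on the diagonal if $\sigma>0$,
and Dini continuous if $\sigma=0$. Counterexamples show that the conditions on the order
and on the coefficient cannot be weakened.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theory of Calder\'on and Zygmund \cite{CZ}, the Riesz transforms are bounded on $L^r$
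for $1<r<\infty$. In terms of equations, this says that
\[
 (-\Delta)^{\frac12}u\in L^r\quad\Longrightarrow\quad\nabla u\in L^r(\R^n,\R^n).
\]
Gradient estimates for $(-\Delta)^s$ with $s>\frac12$ follow by fractional integration,
while for $s<\frac12$ there are none. Since the work of Iwaniec \cite{Iw} on the
$p$-Laplacian it has been known that estimates of this kind can survive without linearity.
In this paper we establish them for the fractional $p$-Laplacian, down to and including the
order that corresponds to the singular integral above.

\subsection{Fractional $p$-Poisson type equations}
Let $\Omega\subset\R^n$ be open and bounded, $n\ge1$, $p>1$ and $s\in(0,1)$. Write
$J_p(t)=|t|^{p-2}t$. We consider
\begin{equation}\label{eq}
 (-a\Delta_p)^su(x):=\mathrm{p.v.}\int_{\R^n}a(x,y)\frac{J_p(u(x)-u(y))}{|x-y|^{n+sp}}\dd y=f(x)
 \quad\text{in }\Omega .
\end{equation}
The relevant parameter is
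\[
 \sigma:=sp-p+1=(p-1)(sp'-1)<1 .
\]
The coefficient is measurable and symmetric, and for some $C_1\ge C_o>0$ and a nondecreasing
function $\omega\colon(0,\infty)\to[0,\infty)$ it satisfies
\begin{equation}\label{a}
 C_o\le a\le C_1,\qquad
 \sup_{x,y\in B_\rho(x_o)}|a(x,y)-a(x_o,x_o)|\le\omega(\rho)
 \quad\text{if }B_\rho(x_o)\subset\Omega .
\end{equation}

The existence of a gradient is a nontrivial matter even for $f=0$; see
\cite{BL,BDLMS1,BDLMS2,DKLN}. For $a\equiv1$ and $\sigma>0$, a first Calder\'on--Zygmund
estimate at the gradient level appeared in \cite{BDLM1}. The closest predecessor of the
present paper is the subsequent work of B\"ogelein, Duzaar, Liao and Moring \cite{BDLM2}.
They proved that $f\in L^r_{\loc}$ implies $u\in W^{1,q}_{\loc}$ with the sharp exponent
\begin{equation}\label{q}
 q=\frac{rn(p-1)}{n-r\sigma},
\end{equation}
provided that $\sigma>0$, that $\omega(\rho)\le c\rho^\chi$ for some $\chi>0$, and that
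$1<r<n/\sigma$ is so large that $q>p$. More recently, Li and Zhang \cite{LZ1,LZ2} obtained
pointwise Wolff and Riesz potential bounds for the gradient. These reach smaller values of
$r$, in the case $a\equiv1$, $n\ge2$, $p>2$ and $\sigma>0$. For VMO coefficients the
available estimates \cite{No,DN,SS} stay below first order. At the critical order $\sigma=0$
the results known to us for $p\ne2$ do not give a gradient for $L^r$-data. Bounded data give a
log-Lipschitz modulus \cite{BT,Xi}, Dini continuous data give Lipschitz solutions \cite{Xi},
and H\"older continuous data give $C^{1,\alpha}$-solutions if $p\ge2$ \cite{GJ}.

Our assumption on the modulus is
\begin{equation}\label{D}
 \int_0^1\omega(t)^2\,\frac{\dd t}t<\infty\quad\text{if }\sigma>0,
 \qquad
 \int_0^1\omega(t)\,\frac{\dd t}t<\infty\quad\text{if }\sigma=0 .
\end{equation}
The size of a solution is measured by
\[
 \sfT\big(u;B_R(x_o)\big):=
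 \bigg[R^{sp}\int_{\R^n}\frac{|u(x)|^{p-1}}{(R+|x-x_o|)^{n+sp}}\dd x\bigg]^{\frac1{p-1}},
\]
which is comparable to the sum of the $L^{p-1}$-mean of $u$ on $B_R(x_o)$ and the usual tail.
We read $n/0$ as $\infty$.

\begin{theorem}\label{T1}
Let $p>1$ and $s\in(0,1)$ with $sp'\ge1$, and assume \eqref{a} and \eqref{D}. Let $u$ be a
local weak solution to \eqref{eq} with $f\in L^r_{\loc}(\Omega)$, where $1\le r<n/\sigma$, and
define $q$ by \eqref{q}. Then $u$ has an approximate gradient $\nabla u$ almost everywhere.
If $r>1$, then
\begin{equation}\label{main}
 \bigg[\fint_{B_{R/2}}|\nabla u|^q\dd x\bigg]^{\frac1q}
 \le\frac cR\,\sfT(u;B_R)
 +\frac cR\bigg[\fint_{B_R}|R^{sp}f|^r\dd x\bigg]^{\frac1{r(p-1)}}
\end{equation}
for every ball $B_R\Subset\Omega$ with $R\le1$, where $c=c(n,p,s,C_o,C_1,\omega,r)$. If in
addition $q\ge1$, then $u\in W^{1,q}_{\loc}(\Omega)$. If $r=1$, then \eqref{main} holds with
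the left-hand side replaced by
\[
 \sup_{t>0}\,t\,\Big[|B_R|^{-1}\big|B_{R/2}\cap\{|\nabla u|>t\}\big|\Big]^{\frac1q}.
\]
\end{theorem}

Applied to $u-(u)_R$, this contains \cite[Theorem~1.1]{BDLM2}. At the critical order
$sp=p-1$ it reads
\[
 f\in L^r_{\loc}(\Omega)\quad\Longrightarrow\quad
 |\nabla u|^{p-1}\in L^r_{\loc}(\Omega),\qquad 1<r<\infty,
\]
which is a nonlinear version of the boundedness of the Riesz transforms. The theorem extends
to limits of weak solutions, and so to measure data; see Remark~\ref{R:sola}.

Theorem~\ref{T1} is derived from a statement in Bessel potential spaces. It takes
cancellations in $f$ into account, which a bound by potentials of $|f|$ cannot do.

\begin{theorem}\label{T2}
Let $p>1$ and $s\in(0,1)$ with $sp'\ge1$, assume \eqref{a} and \eqref{D}, and let
$p\le q<\infty$. Every local weak solution to \eqref{eq} satisfies
\[
 f\in H^{-\sigma,\frac q{p-1}}_{\loc}(\Omega)\quad\Longrightarrow\quad u\in W^{1,q}_{\loc}(\Omega),
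\]
with the estimate of Proposition~\ref{P:bessel}. If $p\ge2$ and $a\equiv1$, the two properties
are equivalent.
\end{theorem}

We do not know how far below $q=p$ Theorem~\ref{T2} remains true, and we do not track the
constants as $s\uparrow1$.

\subsection{Optimality}
The exponent \eqref{q} is the one dictated by scaling; see also \cite[\S1.2]{BDLM2}. If one of
the conditions $sp'\ge1$ and \eqref{D} is dropped, then even bounded data need not produce a
weak gradient.

\begin{theorem}\label{T3}
Let $n\ge1$, $p>1$, $s\in(0,1)$ and $\Omega=B_1$. In each of the following cases, \eqref{eq}
has a bounded local weak solution $u\notin W^{1,1}_{\loc}(\Omega)$ for some
$f\in L^\infty(\Omega)$.
\begin{enumerate}
\item[(i)] $sp'<1$ and $a\equiv1$.
\item[(ii)] $sp'\ge1$, and $a$ is a suitable coefficient satisfying \eqref{a}. Here $\omega$
is any prescribed nondecreasing function that violates \eqref{D} and for which
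$\omega(t)/\sqrt t$ is nonincreasing.
\end{enumerate}
\end{theorem}

For $\omega(t)=|\log t|^{-\beta}$ near $t=0$, the gradient estimate therefore holds precisely
when $\beta>\frac12$ if $sp'>1$, and precisely when $\beta>1$ if $sp'=1$. In particular,
continuous coefficients are not sufficient, in contrast with the local $p$-Laplacian
\cite{KZ}. For linear nonlocal operators in non-divergence form, a sharp square-Dini
threshold was recently found by Dong, Jung and Kim \cite{DJK}.

\subsection{Comments on techniques}
We use no regularity theory for $(s,p)$-harmonic functions. Instead we test the equation with
a second nonlinear operator applied to the solution, namely a truncation of
\[
 (-\Delta_m)^tu,\qquad m=q-p+2,\quad tm=m-1-\sigma .
\]
This amounts to integrating the finite difference test functions of Brasco, Lindgren and
Schikorra \cite{BL,BLS} over all increments against a critical weight. The pairing of the two
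operators has a nonnegative integrand, and a telescoping argument, modelled on the $L^q$-theory
of martingales, shows that it controls $\|\nabla u\|_{L^q}^q$. A square function estimate
bounds the test function in $H^{\sigma,q/(m-1)}$. The same estimate treats the coefficient,
and this is where the square in \eqref{D} comes from. The computation is carried out for
kernels truncated at the origin, where all quantities are finite.

To pass from large exponents to all $r\ge1$, we compare $u$ with a solution having bounded
data that agrees with $u$ off a small set. This is a nonlinear form of the obstacle
decomposition that Ouyang, Spector and Stockdale \cite{OSS} used for the Riesz transform, and
it rests on the $L^1$-estimate of Brezis and Strauss \cite{BS}. The counterexamples in
Theorem~\ref{T3}\,(ii) are primitives of Riesz products. The role of the square-Dini condition
for the absolute continuity of such almost symmetric functions goes back to
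Carleson \cite{Ca}.

\section{Notation and preliminaries}

Constants $c$ may change from line to line. Until the end of \S\ref{S:proof} they depend only
on $n,p,s,C_o,C_1,\omega$ and the exponents under consideration. We write $A\approx B$ if
$A/c\le B\le cA$, and $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. We put
\[
 \tau_hw(x)=w(x+h)-w(x),\qquad D_hw=\frac{\tau_hw}{|h|},\qquad \ds h=\frac{\dd h}{|h|^n},
\]
and $\sfT(u)=\sfT(u;B_1(0))$. The space $L^{p-1}_{sp}(\R^n)$ consists of the measurable
functions with $\sfT(u)<\infty$. By $\eta_\eps$ we denote a standard even mollifier supported
in $B_\eps$. For $\eps\ge0$ let
\[
 \cE_\eps(u,\varphi)=\frac12\iint_{|z|>\eps}a(x,x+z)J_p(\tau_zu)\,\tau_z\varphi\,
 \frac{\dd x\dd z}{|z|^{n+sp}},\qquad\cE=\cE_0 .
\]

\begin{definition}
Let $f$ be a distribution in $\Omega$. A function
$u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is a \emph{local weak solution} to
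\eqref{eq} if $\cE(u,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{definition}

If $f\in L^1_{\loc}(\Omega)$, mollification shows that every bounded
$\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$ is an admissible test function.

\subsection{Algebraic inequalities}
Let $m,q>1$ and $V(t)=|t|^{q/2-1}t$. For real $\alpha\ne\beta$ we have the standard relations
\begin{gather}
 \frac{J_m(\alpha)-J_m(\beta)}{\alpha-\beta}\approx(|\alpha|+|\beta|)^{m-2},\label{alg1}\\
 |\alpha|^q+|\beta|^q-2\Big|\frac{\alpha+\beta}2\Big|^q
 \approx(|\alpha|+|\beta|)^{q-2}|\alpha-\beta|^2\approx|V(\alpha)-V(\beta)|^2 .\label{alg2}
\end{gather}

\subsection{Bessel potential spaces}
For a function $K$ and $j\in\Z$ let $K_j=2^{jn}K(2^j\,\cdot)$. Fix a Schwartz function $\psi$
with $\spt\widehat\psi\subset\{\frac12\le|\xi|\le2\}$ and $\sum_{j\in\Z}\widehat{\psi_j}=1$ off the
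origin. Let $\psi^o$ be the Schwartz function with
$\widehat{\psi^o}=1-\sum_{j\ge1}\widehat{\psi_j}$. For $\gamma\in\R$ and $1<\nu<\infty$,
\begin{equation}\label{LP}
 \|g\|_{H^{\gamma,\nu}}\approx\|\psi^o*g\|_\nu
 +\Big\|\Big(\sum_{j\ge1}|2^{j\gamma}\psi_j*g|^2\Big)^{\frac12}\Big\|_\nu ,
\end{equation}
and $H^{-\gamma,\nu'}$ is the dual of $H^{\gamma,\nu}$; see \cite{Tr}. For $0\le\sigma<1$ we also
use the inequalities
\[
 \|\zeta g\|_{H^{-\sigma,\theta}}\le c\|\zeta\|_{C^1}\|g\|_{H^{-\sigma,\theta}},\qquad
 \|g*\eta_\eps\|_\theta\le c\eps^{-\sigma}\|g\|_{H^{-\sigma,\theta}}\quad(\eps\le1),
\]
and Sobolev's embedding $L^r\subset H^{-\sigma,\theta}$ for $r>1$ and
$\frac1\theta=\frac1r-\frac\sigma n>0$. The space $H^{-\sigma,\theta}(B_1)$ consists of the
restrictions to $B_1$ and carries the quotient norm.

\subsection{Square function estimates}
In the rest of this section $m\ge2$, $q>m-1$ and $\nu=\frac q{m-1}$. For $w\in L^q(\R^n)$ and
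$\eps>0$ let
\[
 \sfM_\eps(w)=\sup_{|h|\ge\eps}\|D_hw\|_q .
\]
Every $h$ with $|h|\le\eps$ is the sum of two vectors with lengths in $[\eps,3\eps]$, so that
$\|\tau_hw\|_q\le6\eps\,\sfM_\eps(w)$ for such $h$. Consequently
\begin{equation}\label{split}
 w=w_1+w_2,\quad w_1=w*\eta_\eps,\qquad
 \|\nabla w_1\|_q+\eps^{-1}\|w_2\|_q\le c\,\sfM_\eps(w).
\end{equation}
For $\delta\in(0,\frac12)$ put $\Lambda_\delta(t)=\min\{t^{1-\delta},t^\delta\}$.

\begin{lemma}\label{L:sq}
Let $z,h\in\R^n\setminus\{0\}$, $z_j=2^{-j}z$, $h_j=2^{-j}h$ and $\delta\in(0,\frac12)$. For
$w\in W^{1,q}(\R^n)$ we have
\begin{gather}
 \big\|\sup_j|D_{h_j}w|\big\|_q\le c\|\nabla w\|_q,\label{max}\\
 \Big\|\Big(\sum_j|\tau_{z_j}J_m(D_{h_j}w)|^2\Big)^{\frac12}\Big\|_\nu
 \le c\,\Lambda_\delta\Big(\frac{|z|}{|h|}\Big)\|\nabla w\|_q^{m-1},\label{sq}
\end{gather}
where $c=c(n,m,q,\delta)$. For $w\in L^q(\R^n)$ the same holds with $\sfM_\eps(w)$ in place of
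$\|\nabla w\|_q$, if $j$ is restricted by $|h_j|\ge\eps$ in \eqref{max} and by
$|z_j|,|h_j|\ge\eps$ in \eqref{sq}.
\end{lemma}

\begin{proof}
Inequality \eqref{max} follows from the one-dimensional maximal theorem in the direction $h$.
Put $t=|z|/|h|$.

\smallskip\noindent\emph{Step 1: The case $m=2$.}
Let $K$ be a Schwartz function with Fourier support in $\{\frac12\le|\xi|\le2\}$, and let
$\|K\|_{\rm sq}$ be the norm of $g\mapsto(K_j*g)_{j\in\Z}$ from $L^q$ to $L^q(\ell^2)$. We recall the
known bound for shifted square functions (cf.~\cite{MS}):
\begin{equation}\label{shift}
 \|K(\cdot+y)\|_{\rm sq}\le c(K,q)\log(2+|y|).
\end{equation}
Indeed, with $K^y=K(\cdot+y)$ the $L^2$-bound does not depend on $y$, and
\[
 \sum_j\int_{|x|>2|x'|}|K^y_j(x-x')-K^y_j(x)|\dd x
 \le c\sum_j\min\Big\{2^j|x'|,1,\frac{1+|y|}{2^j|x'|}\Big\}\le c\log(2+|y|).
\]
Thus \eqref{shift} follows from the vector-valued Calder\'on--Zygmund theorem
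\cite[\S5.6]{Gr}, whose bound is linear in the $L^2$-norm and the H\"ormander constant.

Write $\psi=\operatorname{div}\Psi$ with a Schwartz vector field $\Psi$ having the same Fourier
support. Since $\psi_i*w=2^{-i}\Psi_i*\nabla w$, we have
\[
 \tau_{z_j}D_{h_j}w=\sum_{l\in\Z}|2^lh|^{-1}\big(\tau_{2^lz}\tau_{2^lh}\Psi\big)_{j+l}*\nabla w .
\]
Differences with increments of length at most one are integrals of translated derivatives.
Hence \eqref{shift} gives
\[
 \|\tau_y\tau_{y'}\Psi\|_{\rm sq}\le c\min\{1,|y|\}\min\{1,|y'|\}\log(2+|y|+|y'|).
\]
For $\mathsf S=(\sum_j|\tau_{z_j}D_{h_j}w|^2)^{1/2}$ we obtain
\begin{align*}
 \|\mathsf S\|_q&\le c\sum_l\min\{1,2^l|z|\}\min\{1,|2^lh|^{-1}\}
 \log(2+2^l|z|+2^l|h|)\,\|\nabla w\|_q\\
 &\le c\min\{1,t\}(1+|\log t|)^2\|\nabla w\|_q\le c\,\Lambda_\delta(t)\|\nabla w\|_q .
\end{align*}
For the restricted versions, apply this and \eqref{max} to $w_1$ from \eqref{split}. The
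contribution of $w_2$ is at most $c\|w_2\|_q\sum_j|h_j|^{-1}$. This is bounded by
$c\,\sfM_\eps(w)$ in \eqref{max}, and by $c\min\{1,t\}\sfM_\eps(w)$ in \eqref{sq}, where
$|h_j|\ge\eps\max\{1,1/t\}$.

\smallskip\noindent\emph{Step 2: The case $m>2$.}
By \eqref{alg1}, the square function in \eqref{sq} is at most
$c(\sup_j|D_{h_j}w|+\mathsf S)^{m-2}\mathsf S$. Use H\"older's inequality, \eqref{max}, and Step~1
with $\delta/(m-1)$ in place of $\delta$.
\end{proof}

\subsection{The test function}
For $0<\eps<\ell\le1$ let $\cA=\{h\in\R^n:\eps<|h|<\ell\}$. Given $w\in L^q(\R^n)$ and
$\gamma\in(-1,1)$, put $G_h=J_m(D_hw)$. Since $G_h(\cdot-h)=-G_{-h}$, we have
\begin{equation}\label{Phi}
 \Phi_\gamma[w]:=\int_\cA\tau_{-h}G_h\,|h|^\gamma\ds h=-2\int_\cA G_h\,|h|^\gamma\ds h .
\end{equation}

\begin{lemma}\label{L:Phi}
If $w\in W^{1,q}(\R^n)$, then $\|\Phi_\gamma[w]\|_{H^{\gamma,\nu}}\le c\|\nabla w\|_q^{m-1}$. If
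$w\in L^q(\R^n)$, $\gamma\ge0$ and $g\in L^{\nu'}(\R^n)$, then
\begin{equation}\label{dual}
 \Big|\int g\,\Phi_\gamma[w]\dd x\Big|
 \le c\big[\|g\|_{H^{-\gamma,\nu'}}+\eps^\gamma\|g\|_{\nu'}\big]\sfM_\eps(w)^{m-1}.
\end{equation}
The constants depend only on $n,m,q,\gamma$.
\end{lemma}

\begin{proof}
Let $\|\nabla w\|_q=1$. We use \eqref{LP}. The first term there is bounded because
$\|\psi^o*\tau_{-h}G_h\|_\nu\le c|h|$ and $\gamma>-1$. For the second term write
\[
 \Phi_\gamma[w]=\int_{\frac12<|e|\le1}\Phi^e\,|e|^\gamma\ds e,\qquad
 \Phi^e=\sum_{k:\,2^{-k}e\in\cA}2^{-k\gamma}\tau_{-2^{-k}e}G_{2^{-k}e}.
\]
Substituting $k=j+l$, we get
\[
 \Big\|\Big(\sum_j|2^{j\gamma}\psi_j*\Phi^e|^2\Big)^{\frac12}\Big\|_\nu
 \le\sum_{l\in\Z}2^{-l\gamma}Q(2^{-l}e),
\]
where $Q(h)=\|(\sum_j|\psi_j*\tau_{-h_j}G_{h_j}|^2)^{1/2}\|_\nu$. If $K$ has mean zero, then
$K_j*G=\int K(z)\,\tau_{-z_j}G\dd z$. Minkowski's inequality and \eqref{sq} thus give
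\[
 \Big\|\Big(\sum_j|K_j*G_{h_j}|^2\Big)^{\frac12}\Big\|_\nu
 \le c\int|K(z)|\,\Lambda_\delta\Big(\frac{|z|}{|h|}\Big)\dd z .
\]
For $|h|\le1$ take $K=\tau_{-h}\psi$, for which $|K(z)|\le c|h|(1+|z|)^{-n-1}$. This yields
$Q(h)\le c|h|^{1-\delta}$. For $|h|>1$ use $\tau_{-h_j}G_{h_j}=-G_{-h_j}-G_{h_j}$ and take
$K=\psi$. This yields $Q(h)\le c|h|^{\delta-1}$. The sum over $l$ converges once
$\delta<1-|\gamma|$, and the first claim follows.

For \eqref{dual}, apply the first claim to $w_1$ from \eqref{split}. By \eqref{alg1} and
H\"older's inequality the remainder satisfies
\[
 \|\Phi_\gamma[w]-\Phi_\gamma[w_1]\|_\nu
 \le c\,\sfM_\eps(w)^{m-1}\int_\cA\frac\eps{|h|}\,|h|^\gamma\ds h
 \le c\,\eps^\gamma\sfM_\eps(w)^{m-1}.\qedhere
\]
\end{proof}

\section{Gradient estimate for the truncated equation}

In this and the next section $0\le\sigma<1$ and
\[
 q\ge p,\qquad m=q-p+2\ge2,\qquad\theta=\frac q{p-1},\qquad\nu=\frac q{m-1}=\theta' .
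\]

\subsection{Coercivity}
For a measurable function $w$ define
\[
 E(x;z,h)=\tau_h[J_p(\tau_zw)](x)\;\tau_z[J_m(\tau_hw)](x).
\]
Both factors have the sign of $\tau_z\tau_hw(x)$, so $E\ge0$. More precisely, if
$\tau_z\tau_hw(x)\ne0$, then \eqref{alg1} gives
\begin{equation}\label{E}
 E(x;z,h)\approx X^{p-2}Y^{m-2}|\tau_z\tau_hw(x)|^2,
\end{equation}
where $X=|\tau_zw(x)|+|\tau_zw(x+h)|$ and $Y=|\tau_hw(x)|+|\tau_hw(x+z)|$. The next lemma
removes the mismatch between the two weights.

\begin{lemma}\label{L:coer}
For all $t,\rho>0$ we have
\[
 \int_{\frac\rho2<|h|\le\rho}\int_{B_t}|\tau_hV(\tau_hw)|^2\dd x\ds h
 \le c\iint_{\frac\rho2<|z|,|h|<11\rho}\int_{B_{t+5\rho}}E(x;z,h)\dd x\ds z\ds h .
\]
\end{lemma}

\begin{proof}
Fix $h$ and put $g=\tau_hw$, $\mathsf v(x,y)=|V(g(x))-V(g(y))|^2$ and
$\mathsf e(x,y)=E(x;y-x,h)$. By \eqref{alg2},
$\mathsf v(x,x+z)\approx Y^{q-2}|\tau_z\tau_hw(x)|^2$, where $q-2=(p-2)+(m-2)$.

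Suppose first that $p<2$. If $X\le Y$, then $X^{p-2}Y^{m-2}\ge Y^{q-2}$. If $X>Y$, then
$Y^{p-2}X^{m-2}\ge Y^{q-2}$. Interchanging $z$ and $h$ interchanges $X$ and $Y$, so \eqref{E} gives
\begin{equation}\label{sub}
 \mathsf v(x,y)\le c\,\big[E(x;y-x,h)+E(x;h,y-x)\big].
\end{equation}

Suppose now that $p\ge2$. We claim that for any three points $x,y,y'$,
\begin{equation}\label{super}
 \mathsf v(x,y)\le c\,\mathsf e(x,y)
 +c\sum_{y^*\in\{y',\,y'+h\}}\big[\mathsf e(x,y^*)+\mathsf e(y,y^*)\big].
\end{equation}
The function $X(x,y)=|w(x)-w(y)|+|w(x+h)-w(y+h)|$ satisfies the triangle inequality and
dominates $|g(x)-g(y)|$. If $X(x,y)\ge\frac15|g(x)|$, then $|g(x)|+|g(y)|\le11X(x,y)$, and
\eqref{E} shows that $\mathsf v(x,y)\le c\,\mathsf e(x,y)$. Otherwise $|g(y)|\le\frac65|g(x)|$. Since
\[
 X(x,y')+X(x,y'+h)\ge|w(x+h)-w(y'+h)|+|w(x)-w(y'+h)|\ge|g(x)|,
\]
one of the points $y^*$ satisfies $X(x,y^*)\ge\frac12|g(x)|$. Then also
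$X(y,y^*)\ge\frac3{10}|g(x)|\ge\frac15|g(y)|$. The first case therefore applies to the pairs
$(x,y^*)$ and $(y,y^*)$, and \eqref{super} follows.

To conclude, let $y\in B_\rho(x+4\rho e_1)$ and $y'\in B_\rho(x-4\rho e_1)$, and write
\[
 |\tau_hV(g)(x)|^2\le2\mathsf v(x,y)+2\mathsf v(x+h,y).
\]
Apply \eqref{sub} or \eqref{super} to both terms. All pairs of points that occur are at a
distance between $\rho$ and $11\rho$, and their first points lie in $B_{t+5\rho}$. Average over
$y$ and $y'$, and integrate over $x$ and $h$.
\end{proof}

\subsection{A priori estimate}
For $\eps>0$ and $u\in L^{p-1}_{sp}(\R^n)$ the integral
\[
 L^\eps u(x)=\int_{|z|>\eps}a(x,x+z)J_p\big(u(x)-u(x+z)\big)\frac{\dd z}{|z|^{n+sp}}
\]
converges absolutely. We put
\[
 \|g\|_*=\|g\|_{H^{-\sigma,\theta}}+\eps^\sigma\|g\|_\theta,\qquad
 \sfN(t)=\sup_{|h|\ge\eps}\|D_hu\|_{L^q(B_t\cap(B_t-h))}.
\]
Note that $\|g\|_*\le c\|g\|_\theta$ for $\eps\le1$.

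\begin{proposition}\label{P:apriori}
Assume \eqref{a} in $B_1$, and \eqref{D}. Let $0<\eps<\frac1{32}$, $g\in L^\theta(\R^n)$ and
$u\in L^{p-1}_{sp}(\R^n)$, with $L^\eps u=g$ a.e.~in $B_{3/4}$. Then, with $c$ independent of $\eps$,
\[
 \|u\|_{L^q(B_{1/2})}+\sfN(\tfrac12)\le c\,\sfK,\qquad\sfK:=\sfT(u)+\|g\|_*^{\frac1{p-1}}.
\]
\end{proposition}

\begin{proof}
Let $\frac12\le t<t'\le\frac34$, $d=t'-t$ and $\sfU=\|u\|_{L^q(B_{t'})}$.

\smallskip\noindent\emph{Step 1: The $L^q$-norm.}
We claim that
\begin{equation}\label{U}
 \sfU\le c\,\delta\,\sfN(t')+c\,\delta^{-\frac n{p-1}}\sfK\qquad\text{for all }\delta\in(0,\tfrac18).
\end{equation}
For $\alpha\neq0$ we have
$\operatorname{sign}(\alpha)J_p(\alpha-\beta)\ge|\alpha|^{p-1}/c-c|\beta|^{p-1}$. The equation thus gives
\[
 |u|^{p-1}\le c\,\eps^{sp}|g|+c\,\eps^{-n}\sfT(u)^{p-1}\quad\text{a.e.~in }B_{3/4}.
\]
As $sp\ge\sigma$, this proves \eqref{U} for $\delta\le\eps$, and it shows that
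$\sfN(\frac34)<\infty$. For $\delta>\eps$ and $x\in B_{t'}$, the set
$H_x=\{h:\delta\le|h|\le2\delta,\ x+h\in B_{t'}\}$ has measure at least $\delta^n/c$. Hence
\[
 |u(x)|^{p-1}\le c\,\delta^{-n}\int_{H_x}|\tau_hu(x)|^{p-1}\dd h+c\,\delta^{-n}\sfT(u)^{p-1},
\]
and \eqref{U} follows from Minkowski's inequality in $L^\theta(B_{t'})$.

\smallskip\noindent\emph{Step 2: Localization.}
Let $B^{(i)}=B_{t+id/8}$. Choose smooth cut-off functions $\xi,\zeta,\chi$ with values in $[0,1]$
and gradients bounded by $c/d$. They equal $1$ on $B^{(1)},B^{(4)},B^{(6)}$ and are supported in
$B^{(2)},B^{(5)},B^{(7)}$, respectively. For $w=\chi u$ we have
\begin{equation}\label{M}
 \sfM:=\sfM_\eps(w)\le\sfN(t')+c\,\sfU/d .
\end{equation}
Let $\ell\le d/100$, and assume for now that $4\eps\le\ell$. Let $\cA=\{\eps<|h|<\ell\}$. Define
\begin{align*}
 b_z(x)&=a(x,x+z),&\mathsf D(\ell)&=\Big[\int_0^{8\ell}\omega(\rho)^2\frac{\dd\rho}\rho\Big]^{\frac12}
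 &&\text{if }\sigma>0,\\
 b_z(x)&=1,&\mathsf D(\ell)&=\int_0^{8\ell}\omega(\rho)\frac{\dd\rho}\rho&&\text{if }\sigma=0,
\end{align*}
and $F_z=b_zJ_p(D_zw)$. We claim that $\tilde g:=-\int_\cA F_z|z|^{-\sigma}\ds z$ satisfies
\begin{equation}\label{gt}
 \|\zeta\tilde g\|_*\le c\,\ell^{-n-sp}(\sfK+\sfU)^{p-1}+c\,\mathsf D(\ell)\sfM^{p-1}.
\end{equation}
Indeed, $\|\zeta g\|_*\le c\,\sfK^{p-1}/d$ and
$\|\zeta L^\ell u\|_\theta\le c\,\ell^{-n-sp}(\sfK+\sfU)^{p-1}$. If $\sigma>0$, then
$\tilde g=g-L^\ell u$ on $\spt\zeta$, because $sp=p-1+\sigma$. If $\sigma=0$, then on $\spt\zeta$
\[
 a(x,x)\,\tilde g=g-L^\ell u+\int_\cA\big[a(x,x+z)-a(x,x)\big]J_p(D_zw)\ds z .
\]
The last integral has norm at most $c\,\mathsf D(\ell)\sfM^{p-1}$ in $L^\theta(\spt\zeta)$, and in
this case $\|\cdot\|_*\approx\|\cdot\|_\theta$. This proves \eqref{gt}.

\smallskip\noindent\emph{Step 3: Testing.}
Let $\Phi=\Phi_\sigma[w]$ and $G_h=J_m(D_hw)$ as in \eqref{Phi}. By \eqref{dual},
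\begin{equation}\label{rhs}
 \Big|\int\zeta\tilde g\,\Phi\dd x\Big|\le c\|\zeta\tilde g\|_*\sfM^{m-1},\qquad
 \|\Phi\|_\nu\le c\,\sfM^{m-1}.
\end{equation}
The symmetry of $a$ gives $F_{-z}(\cdot+z)=-F_z$, and therefore
\[
 2\int\zeta\tilde g\,\Phi\dd x=\int_\cA\int F_z\,\tau_z(\zeta\Phi)\dd x\,\frac{\ds z}{|z|^\sigma}.
\]
We insert $\tau_z(\zeta\Phi)=\zeta\,\tau_z\Phi+(\tau_z\zeta)\Phi(\cdot+z)$. In the first resulting term we use
the definition of $\Phi$, move $\tau_{-h}$ to the other factor, and expand $\tau_h(\zeta F_z)$ by the
product rule. With $\mathrm d\mu=(|h|/|z|)^\sigma\dd x\ds z\ds h$ on $\R^n\times\cA\times\cA$, the right-hand
side becomes $\mathsf I_0+\mathsf I_1+\mathsf I_2+\mathsf I_3$, where
\begin{align*}
 \mathsf I_0&=\int(\zeta b_z)(x+h)\,\frac{E(x;z,h)}{|z|^{p-1}|h|^{m-1}}\dd\mu,\\
 \mathsf I_1&=\int_\cA\int F_z\,(\tau_z\zeta)\,\Phi(x+z)\dd x\,\frac{\ds z}{|z|^\sigma},\\
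 \mathsf I_2&=\int(\tau_h\zeta)\,b_z(x+h)J_p(D_zw)\,\tau_zG_h\dd\mu,\\
 \mathsf I_3&=\int\zeta\,(\tau_hb_z)\,J_p(D_zw)\,\tau_zG_h\dd\mu .
\end{align*}
All integrals converge absolutely. Since $E\ge0$,
\[
 \sfG:=\int_{B^{(3)}\times\cA\times\cA}\frac{E(x;z,h)}{|z|^{p-1}|h|^{m-1}}\dd\mu\le c\,\mathsf I_0 .
\]
By \eqref{rhs} we have $|\mathsf I_1|\le c\,d^{-1}\ell^{1-\sigma}\sfM^q$. For $z,h\in\cA$ we have
$\|\tau_zD_hw\|_q\le2\sfM\min\{1,|z|/|h|\}$, so that
$\|\tau_zG_h\|_\nu\le c\,\sfM^{m-1}\min\{1,|z|/|h|\}$. Hence
\[
 |\mathsf I_2|\le\frac cd\,\sfM^q\iint_{\cA\times\cA}\min\{|z|,|h|\}\Big(\frac{|h|}{|z|}\Big)^\sigma\ds z\ds h
 \le\frac{c\,\ell}d\,\sfM^q .
\]
The term $\mathsf I_3$ vanishes if $\sigma=0$. If $\sigma>0$, then
$|\tau_hb_z|\le2\omega(2|z|+2|h|)$ on $\spt\zeta$. We write the pair of increments as
$(z_j,h_j)=2^{-j}(z,h)$ with $\frac12<|h|\le1$ and $z\in\R^n$, and we sum first over those $j$ for
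which $z_j,h_j\in\cA$. By the Cauchy--Schwarz inequality,
\[
 \sum_j\omega(2|z_j|+2|h_j|)|D_{z_j}w|^{p-1}|\tau_{z_j}G_{h_j}|
 \le c\,\mathsf D(\ell)\sup_j|D_{z_j}w|^{p-1}\Big(\sum_j|\tau_{z_j}G_{h_j}|^2\Big)^{\frac12}.
\]
H\"older's inequality and the restricted form of Lemma~\ref{L:sq}, with
$\delta<\min\{\sigma,1-\sigma\}$, now yield
\[
 |\mathsf I_3|\le c\,\mathsf D(\ell)\sfM^q\int_{\R^n}\Lambda_\delta(|z|)\,|z|^{-\sigma}\ds z
 \le c\,\mathsf D(\ell)\sfM^q .
\]
Together with \eqref{gt} and \eqref{rhs}, these estimates give
\begin{equation}\label{G}
 \sfG\le c\Big[\mathsf D(\ell)+\frac{\ell^{1-\sigma}}d\Big]\sfM^q
 +c\,\ell^{-n-sp}(\sfK+\sfU)^{p-1}\sfM^{m-1}.
\end{equation}

\smallskip\noindent\emph{Step 4: Telescoping.}
Let $I(h)=\int\xi|D_hw|^q\dd x$ and $I_\rho=\int_{\rho/2<|h|\le\rho}I(h)\ds h$. The quotient
$D_{2h}w(x)$ is the mean of $D_hw(x)$ and $D_hw(x+h)$. Thus \eqref{alg2} implies, for $|h|\ge\eps$,
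\[
 I(h)\le I(2h)+c\int\xi\,|\tau_hV(D_hw)|^2\dd x+c\,\frac{|h|}d\,\sfM^q,
\]
where the last term accounts for translating $\xi$ by $h$. For $2\eps\le\rho\le\ell/11$ we integrate
over $h$ and apply Lemma~\ref{L:coer}. Since $(p-1)+(m-1)=q$, we get
\[
 I_\rho\le I_{2\rho}+c\,\sfG_\rho+c\,\rho\,\sfM^q/d ,
\]
where $\sfG_\rho$ is the part of $\sfG$ with $\frac\rho2<|z|,|h|<11\rho$. These regions have bounded
overlap along $\rho,2\rho,4\rho,\dots$, and $I_\rho\le c\,\ell^{-q}\sfU^q$ for $\rho>\ell/11$. Iterating, we obtain
\begin{equation}\label{Irho}
 I_\rho\le c\,\sfG+c\,\ell\,\sfM^q/d+c\,\ell^{-q}\sfU^q\qquad\text{for }2\eps\le\rho\le\ell .
\end{equation}
Given $\eps\le|h|\le\ell/4$, put $\rho=4|h|$. The vectors $h'$ for which both $|h'|$ and $|h-h'|$ lie
in $(\frac\rho2,\rho]$ form a set of measure at least $\rho^n/c$. Averaging
$\tau_hw=\tau_{h'}w+(\tau_{h-h'}w)(\cdot+h')$ over this set gives
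$\|D_hu\|_{L^q(B_t)}^q\le cI_\rho$. Increments with $|h|>\ell/4$ contribute at most $8\sfU/\ell$ to
$\sfN(t)$. So $\sfN(t)^q$ is bounded by a multiple of the right-hand side of \eqref{Irho}.

\smallskip\noindent\emph{Step 5: Absorption.}
Choose $\ell=\kappa d^{1/(1-\sigma)}$ with $\kappa\le\frac1{100}$. By \eqref{D}, the bracket in \eqref{G} tends
to zero with $\kappa$, uniformly in $d$. We fix $\kappa$ small and combine Step~4 with \eqref{G},
Young's inequality and \eqref{M}. The result is
\[
 \sfN(t)\le\tfrac14\sfN(t')+c\,d^{-\beta}(\sfK+\sfU)
\]
for some $\beta=\beta(n,p,s)>0$. This also holds if $4\eps>\ell$, since then $\sfN(t)\le8\sfU/\ell$.
Applying \eqref{U} with $\delta$ a small multiple of $d^\beta$, we arrive at
\[
 \sfN(t)\le\tfrac12\sfN(t')+c\,(t'-t)^{-\beta'}\sfK\qquad\text{for }\tfrac12\le t<t'\le\tfrac34,
\]
with $\beta'=\beta p'+\frac{\beta n}{p-1}$. As $\sfN$ is bounded, the iteration lemma
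\cite[Lemma~6.1]{Gi} gives $\sfN(\frac58)\le c\,\sfK$. The bound for $\|u\|_{L^q(B_{1/2})}$ then follows
from \eqref{U}.
\end{proof}

\section{Right-hand sides in Bessel potential spaces}

We now remove the truncation. Let
$\mathsf b(\alpha,\beta)=\frac1p|\alpha+\beta|^p-\frac1p|\alpha|^p-J_p(\alpha)\beta$. This function is convex
in $\beta$, positive for $\beta\ne0$, and satisfies
\begin{equation}\label{b}
 |\beta|^p/c-c|\alpha|^p\le\mathsf b(\alpha,\beta)\le c\big(|\alpha|^{p-1}|\beta|+|\beta|^p\big).
\end{equation}
For $\eps\ge0$ we put
\[
 \mathcal B_\eps(\varphi)=\frac12\iint_{|z|>\eps}a(x,x+z)\,\mathsf b(\tau_zu,\tau_z\varphi)\frac{\dd x\dd z}{|z|^{n+sp}},
 \qquad[\varphi]_\eps^p=\iint_{|z|>\eps}\frac{|\tau_z\varphi|^p}{|z|^{n+sp}}\dd x\dd z .
\]
The derivative of $\mathcal B_\eps$ at $\varphi$ is $\cE_\eps(u+\varphi,\cdot)-\cE_\eps(u,\cdot)$.

\begin{proposition}\label{P:bessel}
Assume \eqref{a} in $B_1$, and \eqref{D}. If $u\in W^{s,p}(B_1)$ is a local weak solution to
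\eqref{eq} in $B_1$ with $f\in H^{-\sigma,\theta}(B_1)$, then
\[
 \|u\|_{W^{1,q}(B_{1/2})}\le c\,\sfT(u)+c\,\|f\|_{H^{-\sigma,\theta}(B_1)}^{\frac1{p-1}} .
\]
\end{proposition}

\begin{proof}
Extend $f$ to $\R^n$ with at most twice the norm. For $0<\eps<\frac1{32}$ put $g_\eps=f*\eta_\eps$, so
that $\|g_\eps\|_*\le c\|f\|_{H^{-\sigma,\theta}}$. Let $\mathcal X$ be the space of $L^p$-functions that vanish
outside $B_{3/4}$. Considering pairs of points in $B_{3/4}\times(B_1\setminus B_{7/8})$, we see that for
$\varphi\in\mathcal X$ the norm $\|\varphi\|_p$, and hence $[\varphi]_\eps$, is controlled by the part of $[\varphi]_\eps$ that
comes from $B_1\times B_1$. Thus \eqref{b} gives
\begin{equation}\label{coercive}
 \|\varphi\|_p^p+[\varphi]_\eps^p\le c\,\mathcal B_\eps(\varphi)+c\,[u]^p_{W^{s,p}(B_1)} .
\end{equation}

Since $\varphi*\eta_\eps\in C_c^\infty(B_1)$, the equation shows that
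\[
 \mathcal R_\eps(\varphi):=\int g_\eps\varphi\dd x-\cE_\eps(u,\varphi)=\cE(u,\varphi*\eta_\eps)-\cE_\eps(u,\varphi).
\]
We claim that $|\mathcal R_\eps(\varphi)|\le o(1)[\varphi]_\eps$ as $\eps\downarrow0$, uniformly in $\varphi\in\mathcal X$. Let
$\mathsf F(x,z)$ be $a(x,x+z)J_p(\tau_zu(x))$ for $x\in B_{7/8}$ and $|z|\le\frac1{16}$, and zero otherwise.
Then $\mathsf F\in L^{p'}(|z|^{-n-sp}\dd x\dd z)$. Let $\mathsf f\in L^{p'}(\R^n)$ be $L^{1/16}u$ on $B_{7/8}$ and
zero elsewhere. With convolutions taken in $x$,
\begin{align*}
 \mathcal R_\eps(\varphi)&=\frac12\iint_{|z|\le\eps}\mathsf F\,\tau_z(\varphi*\eta_\eps)\frac{\dd x\dd z}{|z|^{n+sp}}
 +\frac12\iint_{|z|>\eps}(\mathsf F*\eta_\eps-\mathsf F)\,\tau_z\varphi\,\frac{\dd x\dd z}{|z|^{n+sp}}\\
 &\quad+\int(\mathsf f*\eta_\eps-\mathsf f)\,\varphi\dd x .
\end{align*}
Splitting increments and averaging as in Step~4 above, we find
$\|\tau_h\varphi\|_p\le c\,\eps^s[\varphi]_\eps$ for $|h|\le\eps$. Hence
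$\|\tau_z(\varphi*\eta_\eps)\|_p\le c|z|\eps^{s-1}[\varphi]_\eps$. The claim now follows from H\"older's inequality,
since the $L^{p'}$-norms of $\mathsf F\mathbf 1_{\{|z|\le\eps\}}$, $\mathsf F*\eta_\eps-\mathsf F$ and $\mathsf f*\eta_\eps-\mathsf f$
tend to zero.

By \eqref{coercive}, the convex functional $\mathcal B_\eps-\mathcal R_\eps$ has a minimizer $\varphi_\eps\in\mathcal X$. Its
Euler--Lagrange equation says that $u_\eps=u+\varphi_\eps$ solves $L^\eps u_\eps=g_\eps$ a.e.~in $B_{3/4}$.
Comparison with $\varphi=0$ gives $\mathcal B_\eps(\varphi_\eps)\le o(1)[\varphi_\eps]_\eps$. In view of \eqref{coercive}, the
functions $\varphi_\eps$ are bounded in $L^p$, and $\mathcal B_\eps(\varphi_\eps)\to0$. In particular,
\[
 \int_{B_{3/4}}\int_{B_1\setminus B_{7/8}}\mathsf b\big(u(x)-u(y),\varphi_\eps(x)\big)\dd y\dd x\to0 .
\]
Along a subsequence, $\varphi_\eps\to0$ almost everywhere, hence in $L^{p-1}$, and so
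$\sfT(u_\eps)\to\sfT(u)$. We apply Proposition~\ref{P:apriori} to $u_\eps$ and use Fatou's lemma. This
bounds $\|u\|_{L^q(B_{1/2})}$ and $\|D_hu\|_{L^q(B_{1/2}\cap(B_{1/2}-h))}$, for every $h\neq0$, by the asserted
quantity. Since $q>1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $B_R(x_o)\Subset\Omega$ and $R\le1$, then $u(x_o+R\,\cdot)$ solves an equation of the same type near
$\overline B_1$. Its right-hand side is $R^{sp}f(x_o+R\,\cdot)$, and its coefficient has the modulus
$\omega(R\,\cdot)\le\omega$. So the implication follows from Proposition~\ref{P:bessel}.

For the converse, let $p\ge2$, $a\equiv1$ and $u\in W^{1,q}_{\loc}(\Omega)$. Given $B\Subset\Omega$, choose
$\ell\le1$ and $w\in W^{1,q}(\R^n)$ with $w=u$ within distance $\ell$ of $B$. Using \eqref{Phi} with $m=p$,
we have
\[
 L^\eps u=\tfrac12\Phi_{-\sigma}[w]+L^\ell u\quad\text{in }B .
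\]
By Lemma~\ref{L:Phi} the first term is bounded in $H^{-\sigma,\theta}$ uniformly in $\eps$, and
$L^\ell u\in L^\theta(B)$. Finally, $L^\eps u\to f$ in the sense of distributions.
\end{proof}

\section{Proof of the gradient estimate}\label{S:proof}

After the rescaling just described, we may assume that $B_R=B_1\Subset\Omega$. Fix
$\bar r\in(r,n/\sigma)$ so large that the exponent $\bar q$ associated with $\bar r$ by \eqref{q} is at
least $p$. This is possible because $\bar q\to\infty$ as $\bar r\uparrow n/\sigma$. For $\lambda>0$ let
\[
 A(\lambda)=\int_{B_1}(|f|-\lambda)_+\dd x,\qquad
 S(\lambda)=\int_{B_1}\min\{|f|,\lambda\}^{\bar r-1}|f|\dd x .
\]

\subsection{Comparison}
\begin{lemma}\label{L:lusin}
For every $\lambda>0$ there is $v\in W^{1,\bar q}(B_{1/2})$ such that
\[
 |B_{1/2}\cap\{u\ne v\}|\le\frac{A(\lambda)}\lambda,\qquad
 \|v\|_{W^{1,\bar q}(B_{1/2})}^{p-1}\le c\Big[\sfT(u)^{p-1}+\|f\|_{L^1(B_1)}+S(\lambda)^{\frac1{\bar r}}\Big].
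\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $\mathsf s_\delta(t)=\max\{-1,\min\{t/\delta,1\}\}$, and let $H_\delta\ge0$ be its primitive vanishing at
$0$. Put $f_\lambda=\lambda\,\mathsf s_\lambda(f)$, so that $|f-f_\lambda|=(|f|-\lambda)_+$. Among all $\varphi\in W^{s,p}(\R^n)$
vanishing outside $B_1$, we minimize
\[
 \mathcal B_0(\varphi)+\cE(u,\varphi)-\int_{B_1}f_\lambda\varphi\dd x+\lambda\int_{B_1}H_\delta(\varphi)\dd x .
\]
This functional is convex and continuous. It is coercive by the argument for \eqref{coercive},
applied in a ball slightly larger than $B_1$. Let $\varphi$ be a minimizer and $v_\delta=u+\varphi$. Then
\[
 (-a\Delta_p)^sv_\delta=g:=f_\lambda-\lambda\,\mathsf s_\delta(\varphi)\quad\text{in }B_1 .
\]
We test this equation and the equation for $u$ with $\mathsf s_\kappa(\varphi)$, $\kappa>0$, and subtract:
\[
 \cE(v_\delta,\mathsf s_\kappa(\varphi))-\cE(u,\mathsf s_\kappa(\varphi))+\lambda\int\mathsf s_\delta(\varphi)\,\mathsf s_\kappa(\varphi)\dd x\le A(\lambda).
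\]
The difference of the first two terms has a nonnegative integrand. We keep only the pairs of
points in $B_1\times(B_3\setminus B_2)$ and let $\kappa\downarrow0$. This gives
\[
 \frac1c\int_{B_1}\int_{B_3\setminus B_2}\big|J_p(v_\delta(x)-u(y))-J_p(u(x)-u(y))\big|\dd y\dd x
 +\lambda\int|\mathsf s_\delta(\varphi)|\dd x\le A(\lambda).
\]
The bound for the first term shows that
$\sfT(v_\delta)^{p-1}\le c\,\sfT(u)^{p-1}+c\|f\|_{L^1(B_1)}$. The bound for the second shows that
$|\{|u-v_\delta|\ge\delta\}|\le A(\lambda)/\lambda$, and that
\[
 \int_{B_1}|g|^{\bar r}\dd x\le c\int_{B_1}|f_\lambda|^{\bar r}\dd x+c\,\lambda^{\bar r-1}A(\lambda)=c\,S(\lambda).
\]
Since $L^{\bar r}\subset H^{-\sigma,\bar q/(p-1)}$, Proposition~\ref{P:bessel} shows that $v_\delta$ obeys the
asserted $W^{1,\bar q}$-bound, uniformly in $\delta$. Along a sequence $\delta\downarrow0$ we have $v_\delta\to v$
weakly in $W^{1,\bar q}(B_{1/2})$ and almost everywhere. At almost every point where $u\ne v$, we
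eventually have $|u-v_\delta|\ge\delta$. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Estimates on super-level sets}
We now prove Theorem~\ref{T1}. By homogeneity we may assume
$\sfT(u)^{p-1}+\|f\|_{L^r(B_1)}=1$. By Lemma~\ref{L:lusin}, $u$ agrees with Sobolev functions off sets
of arbitrarily small measure. Hence $u$ is approximately differentiable a.e.~in $B_{1/2}$, and
$\nabla u=\nabla v$ a.e.~on $\{u=v\}$.

Let $W$ be any of the functions $|u|$ or $|\nabla u|$ on $B_{1/2}$, or $|D_hu|$ on $B_{1/2}\cap(B_{1/2}-h)$.
Put $\gamma=\frac{\bar q}{\bar r(p-1)}\ge1$. Lemma~\ref{L:lusin} and Chebyshev's inequality give
\[
 |\{W>t\}|\le\frac{2A(\lambda)}\lambda+c\,t^{-\bar q}\big[1+S(\lambda)^\gamma\big].
\]
We choose $\lambda=t^{q/r}$. Since $\frac{p-1}q-\frac{p-1}{\bar q}=\frac1r-\frac1{\bar r}$, we have
$t^{q-\bar q}=\lambda^{(r-\bar r)\gamma}$. Moreover $\lambda^{r-\bar r}S(\lambda)\le\|f\|^r_{L^r(B_1)}\le1$. Therefore
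\begin{equation}\label{level}
 t^q|\{W>t\}|\le c\Big[t^{q-\bar q}+\lambda^{r-1}A(\lambda)+\lambda^{r-\bar r}S(\lambda)\Big].
\end{equation}
For $r=1$ the right-hand side is bounded for $t\ge1$, which is the weak type estimate. For
$1<r<\bar r$, Fubini's theorem gives
\[
 \int_0^\infty\big[\lambda^{r-1}A(\lambda)+\lambda^{r-\bar r}S(\lambda)\big]\frac{\dd\lambda}\lambda=c\int_{B_1}|f|^r\dd x\le c .
\]
Integrating \eqref{level} against $\dd t/t$ over $(1,\infty)$, we obtain $\int W^q\dd x\le c$. This proves
\eqref{main}. The right-hand side of \eqref{level} does not depend on $h$, so the functions
$|D_hu|^q$ are equi-integrable. If $q\ge1$, the difference quotients are therefore weakly
relatively compact in $L^q$, and $u\in W^{1,q}(B_{1/2})$. This proves Theorem~\ref{T1}.\qed

\begin{remark}\label{R:sola}
Let $u$ be the a.e.~limit of local weak solutions $u_j$ with data $f_j$, and suppose that
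$\sfT(u_j)$ is bounded. The compactness argument that ends the proof of Lemma~\ref{L:lusin} shows
that the lemma holds for $u$, with $A$, $S$, $\sfT(u)$ and $\|f\|_{L^1}$ replaced by the upper limits of the
corresponding quantities for $u_j$ and $f_j$. Hence \eqref{main} holds for $u$, with
$\limsup\sfT(u_j)$ on the right, if $f_j\to f\in L^r$ in $L^1(B_1)$. The weak type estimate holds as soon
as $f_j$ is bounded in $L^1(B_1)$. The latter covers the solutions to measure data problems
constructed by approximation in \cite{KMS}.
\end{remark}

\section{Counterexamples}

In this section we prove Theorem~\ref{T3}. It suffices to treat $n=1$. Indeed, if $U$ solves the
one-dimensional equation with coefficient $\alpha$ and datum $f$, then $u(x)=U(x_1)$ solves \eqref{eq}
with $a(x,y)=\alpha(x_1,y_1)$ and a constant multiple of $f(x_1)$. This follows by integrating the
kernel over the remaining variables, and \eqref{a} is inherited from $\alpha$.

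\subsection{Orders below the critical one}
Let $sp'<\gamma<1$ and $U(x)=\sum_{k\ge1}2^{-k\gamma}\cos(2^kx)$. This function is bounded and
$\gamma$-H\"older continuous. Hence $U\in W^{s,p}_{\loc}$, and since $\gamma(p-1)>sp$ the integral defining
$(-\Delta_p)^sU$ converges absolutely and is bounded. But $U$ is nowhere differentiable \cite{Ha}. This
proves (i).

\subsection{Reduction to the near field}
We turn to (ii). Replacing $\omega$ by $\min\{\omega,1\}$, we may assume $\omega\le1$. For an increasing function
$U$ and $z>0$ put $F_z=(D_zU)^{p-1}$ and
\[
 \cN_e(U,\varphi)=\int_0^1\int_\R e(x,z)F_z(x)\,\tau_z\varphi(x)\dd x\,\frac{\dd z}{z^{1+\sigma}} .
\]
We shall find a strictly increasing function $U$, H\"older continuous with an exponent larger than
$s$ and with $U'=0$ a.e., and functions $e$ and $f\in L^\infty(-1,1)$ such that
\begin{equation}\label{goal}
 |e(x,z)|\le\tfrac14\omega(z),\qquad
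 \cN_{1+e}(U,\varphi)=\int f\varphi\dd x\quad\text{for }\varphi\in C_c^\infty(-1,1).
\end{equation}
This suffices. Put $\alpha(x,x+z)=\alpha(x+z,x)=1+e(x,z)$ for $0<z<1$, and $\alpha=1$ otherwise. Then
\eqref{a} holds because $\omega(2\rho)\le\sqrt2\,\omega(\rho)$. Replace $U$ by constants outside $(-3,3)$. This does
not affect \eqref{goal}, and the increments $|z|\ge1$ only add a bounded function to $f$.

We use the following theorem of Zygmund \cite[Ch.~V, \S7]{Zy}. Let $N_k$ be positive integers with
$N_{k+1}\ge4N_k$, and let $0\le\eps_k\le1$ with $\sum\eps_k^2=\infty$. Then the primitives of
$\prod_{k\le j}(1+\eps_k\cos N_kx)$ that vanish at $0$ converge to a continuous function whose derivative
is zero almost everywhere.

\subsection{The square-Dini condition}
Let $\sigma>0$. Put $t_j=4^{-j}$ and $\eps_j=\kappa\,\omega(t_j)$ for $j\ge0$, with $\kappa>0$ small. The constants below do
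not depend on $\kappa$. We have $\eps_{j+1}\le\eps_j\le2\eps_{j+1}$ and $\sum\eps_j^2=\infty$. Let
$P_j=\prod_{i=1}^j(1+\eps_i\cos4^ix)$, $P_0=1$, and let $U$ be the limit of the primitives of $P_j$.

\smallskip\noindent\emph{Step 1: Slopes of $U$.}
First, $|(\log P_j)'|\le2\sum_{i\le j}\eps_i4^i\le4\eps_j4^j$. Next, $U'=P_k\mathfrak m_k$ as measures, where
\[
 \mathfrak m_k=1+\sum_{i>k}\eps_i\cos(4^ix)\prod_{k<l<i}(1+\eps_l\cos4^lx).
\]
The $i$-th term has frequencies of modulus at least $\frac23 4^i$, and the moduli of its Fourier
coefficients add up to at most $\eps_k2^{i-k}$. So $|\mathfrak m_k(I)-|I||\le3\eps_k4^{-k}$ for every interval
$I$, and $|\log(D_zU/P_k)|\le c\,\eps_k$ for $t_{k+1}<z\le t_k$. For such $z$, for $j\le k$ and for
$|x'-x|\le2t_j$, it follows that
\[
 \big|\log\big(D_zU(x')/P_j(x)\big)\big|\le c\,\eps_j(k-j+1).
\]
Let $W_j=P_j^{p-1}$ and $\delta=\frac{1-\sigma}{2p'}$. If $\kappa$ is small, we conclude that
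\begin{equation}\label{slope}
 |F_z(x')-W_j(x)|\le c\,\eps_j4^{\delta(k-j)}W_j(x).
\end{equation}
The case $j=k$ gives $F_z\approx W_k$, so $U$ is strictly increasing. The case $j=0$ gives
$F_z\le cz^{-\delta}$, so $U$ is H\"older continuous with exponent $\frac{1+s}2$.

\smallskip\noindent\emph{Step 2: Duality.}
Fix a probability density $\phi\in C_c^\infty(\frac14,1)$ and let $A_j\varphi(x)=\int\phi(y)\varphi(x+t_jy)\dd y$. Then
\[
 |A_j\varphi-\varphi|\le c\,o_j,\qquad o_j:=\int_{t_{j+1}}^{t_j}|\tau_z\varphi|\frac{\dd z}z .
\]
For $t_{k+1}<z\le t_k$ we decompose
\[
 \varphi=A_0^2\varphi+\sum_{j=0}^{k-1}(A_{j+1}+A_j)(A_{j+1}-A_j)\varphi+(\mathrm{Id}+A_k)(\mathrm{Id}-A_k)\varphi .
\]
The operator $\tau_z(A_{j+1}+A_j)$ is the convolution with a measure of mass zero, supported in
$[-2t_j,2t_j]$, whose total variation is at most $c\,4^{j-k}$. The same is true of $\tau_zA_0$ with $j=0$, and
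of $\tau_z(\mathrm{Id}+A_k)$ with $j=k$. We move these operators onto $F_z$ and use \eqref{slope} together with
$\eps_jW_j\approx\eps_{j+1}W_{j+1}$. This gives
\[
 \Big|\int F_z\,\tau_z\varphi\dd x\Big|\le c\,4^{-(1-\delta)k}\|\varphi\|_1
 +c\sum_{j=0}^k4^{-(1-\delta)(k-j)}\eps_j\int W_j\,o_j\dd x .
\]
We integrate against $z^{-1-\sigma}\dd z$ and sum over $k$. As $\sigma<1-\delta$, we obtain
\[
 |\cN_1(U,\varphi)|\le c\|\varphi\|_1+c\,\kappa\int_0^1\int_\R\omega(z)F_z\,|\tau_z\varphi|\dd x\,\frac{\dd z}{z^{1+\sigma}} .
\]
Fix $\kappa$ so that $c\,\kappa\le\frac14$. The Hahn--Banach theorem in $L^1(\R)\times L^1(\R\times(0,1))$ provides
$f\in L^\infty$ and $e$ with $|e|\le\frac14\omega$ such that $\cN_1(U,\varphi)=\int f\varphi\dd x-\cN_e(U,\varphi)$. This is
\eqref{goal}.

\subsection{The Dini condition}
Let $\sigma=0$ and fix $\gamma\in(s,1)$. We define $U_0(x)=x$, and inductively
\[
 U_k'=U_{k-1}'\big(1+\tfrac12\cos N_kx\big),\qquad U_k(0)=0,
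\]
with integers $N_k\ge4N_{k-1}$ to be chosen. Then $2^{-k}\le U_k'\le2^k$. Below, $C_k$ depends on $p$ and
$U_{k-1}$, but not on $N_k$. We have $|U_k-U_{k-1}|\le C_k/N_k$ and $|U_k''|\le C_kN_k$. Hence
\[
 \big|\tau_{-z}(D_zU_k)^{p-1}\big|\le C_k\big[z+\min\{N_kz,(N_kz)^{-1}\}\big],
\]
which is integrable against $\dd z/z$ on $(0,1)$, uniformly in $N_k$. It follows that
\[
 \cN_1(U_k,\varphi)-\cN_1(U_{k-1},\varphi)=\int g_k\varphi\dd x\qquad\text{with }\|g_k\|_\infty\le C_k .
\]
As $N_k\to\infty$, the left-hand side tends to zero by dominated convergence. Thus $g_k\to0$ weakly$^*$ in
$L^\infty$.

Given $U_{k-1}$, and $C_k$ as in the last display, choose $\delta_k<\delta_{k-1}$, where $\delta_0=1$, so small that
\[
 I_k:=\int_{\delta_k}^1\omega(z)\frac{\dd z}z\ge2^{kp+2}C_k .
\]
Let $\phi_k$ be the even probability density that equals $\omega(|z|)/(2I_k|z|)$ for $\delta_k<|z|<1$ and
vanishes otherwise. The translates of $\phi_k$ by points of $[-1,1]$ form a compact subset of $L^1$. So we can
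choose $N_k$ so large that
\[
 \|\phi_k*g_k\|_{L^\infty(-1,1)}\le2^{-k},\qquad\|U_k-U_{k-1}\|_{C^{0,\gamma}(\R)}\le2^{-k-2}\delta_k .
\]
The limit $U=\lim U_k$ satisfies $U'=0$ a.e., and $U-U_0\in C^{0,\gamma}(\R)$. Since
$|U-U_{k-1}|\le2^{-k-1}\delta_k$, we have $D_zU\ge2^{-k}$ for $z\ge\delta_k$. Therefore
\[
 e_k(x,z):=-\frac{z\,\phi_k(z)\,\tau_zg_k(x)}{F_z(x)}
\]
satisfies $|e_k|\le2^{-k-2}\omega(z)$, and
\[
 \cN_{e_k}(U,\varphi)=-\int_0^1\int_\R\phi_k(z)\,\tau_zg_k\,\tau_z\varphi\dd x\dd z=-\int(g_k-\phi_k*g_k)\,\varphi\dd x .
\]
We have $\cN_1(U_0,\varphi)=0$ and $(1-\gamma)(p-1)<1$. Dominated convergence thus gives
$\cN_1(U,\varphi)=\sum_k\int g_k\varphi\dd x$. Hence \eqref{goal} holds with $e=\sum_ke_k$ and $f=\sum_k\phi_k*g_k$.
This completes the proof of Theorem~\ref{T3}.\qed

\end{document}
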